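\documentclass[12pt]{amsart}
\usepackage{amssymb,esint}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newcommand{\R}{\mathbb R}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathcal A}
\newcommand{\NN}{\mathcal N}

\begin{document}

\title[No-sign obstacle problems for subelliptic operators]{Optimal Regularity for No-Sign Obstacle-Type Problems for Maximally Subelliptic Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that solutions to $Lu=f\chi_{\{u\ne0\}}$ have locally bounded top-order derivatives whenever the linear equation $Lv=f$ has one solution with bounded derivatives up to that order. Here $L$ is any maximally subelliptic system, of any order, with coefficients of Dini mean oscillation. This covers all H\"ormander operators with drift, with no group structure, and extends the theorem of Magnani and Minne for sub-Laplacians on stratified groups. The equation is only needed where the derivatives of $u$ are large. The Dini condition is sharp in a strong sense: for every non-Dini modulus there is an elliptic example in which all solutions of the linear equation are $C^2$, while a solution of the obstacle-type problem is not $C^{1,1}$.
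\end{abstract}

\maketitle

\section{Introduction}

This paper is about the interior regularity of solutions to the \emph{no-sign obstacle-type problem}
\begin{equation}\label{eq:obs}
Lu=f\chi_{\{u\ne0\}},
\end{equation}
where $L$ is a linear operator built from H\"ormander vector fields. The right-hand side jumps across an unknown set, so even for smooth data the linear theory only places the top-order derivatives of $u$ in $BMO$. The question is whether they are bounded.

For the Laplacian and $f=1$, boundedness is due to Caffarelli, Karp and Shahgholian \cite{CKS}. Andersson, Lindgren and Shahgholian \cite{ALS} proved it under the minimal assumption that $\Delta v=f$ has a $C^{1,1}$ solution, and then treated the heat operator \cite{ALSp}. Figalli and Shahgholian \cite{FS} observed that it is enough for the equation to hold outside a set where the Hessian is bounded. They considered convex fully nonlinear equations, and Indrei and Minne \cite{IM} allowed H\"older dependence on $x$. In the subelliptic setting, Magnani and Minne \cite{MM} extended the theorem of \cite{ALS} to the sub-Laplacian $\Delta_H$ of a stratified group. We know of no result on \eqref{eq:obs} for other subelliptic operators.

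We work in the following setting; see Section~\ref{sec:basic} for the terminology. Let $X_1,\dots,X_q$ be smooth real vector fields satisfying H\"ormander's condition on a bounded domain $\Omega\subset\R^n$. Each $X_i$ has a weight $\nu_i\in\mathbb N$, and $\kappa$ is a common multiple of the weights. Let $Ju=(X^Iu)_{|I|\le\kappa}$ be the vector of all derivatives of $u$ of weighted order at most $\kappa$, including $u$ itself. We consider
\[
Lu=\sum_{|I|\le\kappa}a_I(x)X^Iu=:a(x)Ju,
\]
where $u$ may be vector valued and the $a_I$ are complex matrices. Our assumptions are the following.
\begin{itemize}
\item[(H1)] The coefficient $a$ is bounded, continuous and of Dini mean oscillation.
\item[(H2)] For every $x_0\in\Omega$, the operator $a(x_0)J$ is maximally subelliptic near $x_0$.
\end{itemize}

\begin{thm}[$W_X^{\kappa,\infty}$ regularity]\label{thm:main}
Assume {\rm(H1)} and {\rm(H2)}, and let $1<p<\infty$ and $K\ge0$. Suppose that $u\in W^{\kappa,p}_{X,\rm loc}(\Omega)\cap L^1(\Omega)$ and $v\in W_X^{\kappa,\infty}(\Omega)$ satisfy
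\begin{equation}\label{eq:hyp}
Lu=Lv\quad\text{a.e. on }\{|Ju|>K\}.
\end{equation}
Then for every $\Omega'\Subset\Omega$ there is $C=C(L,p,\Omega,\Omega')$ such that
\begin{equation}\label{eq:main}
\|Ju\|_{L^\infty(\Omega')}\le C\big(K+\|Jv\|_{L^\infty(\Omega)}+\|u\|_{L^1(\Omega)}\big).
\end{equation}
Moreover, if $z\in\Omega'$ and $\{|Ju|\le K\}$ has positive measure in every neighborhood of $z$, then
\begin{equation}\label{eq:univ}
\operatorname*{ess\,lim\,sup}_{x\to z}|Ju(x)|\le C\big(K+\|Jv\|_{L^\infty(\Omega)}\big).
\end{equation}
\end{thm}

\begin{cor}\label{cor:obs}
Assume {\rm(H1)} and {\rm(H2)}, and let $f=Lv$ with $v\in W_X^{\kappa,\infty}(\Omega)$. Every solution $u\in W^{\kappa,p}_{X,\rm loc}(\Omega)\cap L^1(\Omega)$ of \eqref{eq:obs}, $p>1$, satisfies \eqref{eq:main} and \eqref{eq:univ} with $K=0$. If $a$ is smooth, the same holds for every distributional solution $u\in L^1(\Omega)$.
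\end{cor}

For $L=\Delta_H$ and $v=-f*\Gamma$, where $\Gamma$ is the fundamental solution, this contains \cite[Theorem~1.1]{MM}. Indeed, in that case $\|Jv\|_\infty\le C\|D_h^2(f*\Gamma)\|_\infty$, because $\Gamma$ and its horizontal gradient are locally integrable. Even there, \eqref{eq:univ} adds that the bound at the coincidence set does not depend on the size of $u$.

By the estimates of Rothschild and Stein \cite{RS}, see also \cite{BZ}, condition (H2) holds for every H\"ormander operator with drift
\begin{equation}\label{eq:horm}
L=\sum_{i,j=1}^m a_{ij}(x)X_iX_j+X_0+\sum_{i=1}^m b_i(x)X_i+c(x),
\end{equation}
where $(a_{ij})$ is real, symmetric and positive definite, $X_0$ has weight two, and $\kappa=2$. Thus $X_iX_ju$ and $X_0u$ are bounded for Kolmogorov and Grushin operators, and for sub-Laplacians and heat operators on arbitrary sub-Riemannian manifolds. Condition (H2) also holds for elliptic and parabolic systems of any order and, by \cite{HN}, for all hypoelliptic homogeneous left-invariant operators on stratified groups.

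Theorem~\ref{thm:main} applies as well to the classical obstacle problem $\max\{Lu-f,\psi-u\}=0$ for \eqref{eq:horm}, with any obstacle $\psi\in W_X^{2,\infty}$: take $K=\|J\psi\|_\infty$. Optimal regularity for this problem was obtained in \cite{DGS} for sub-Laplacians. It was extended in \cite{FNPP,Fre} to Kolmogorov and parabolic operators with a group structure, H\"older data and $C^{2,\alpha}$ obstacles. For the different class of Bernoulli problems, optimal regularity for systems and higher order operators was recently proved in \cite{DHN}.

The assumption on $f$ cannot be weakened. If $L$ annihilates constants and $v$ is a bounded solution of $Lv=f$, then $v$ plus a large constant solves \eqref{eq:obs}. Condition (H2) is necessary for homogeneous operators on stratified groups (Proposition~\ref{prop:rock}). As for (H1), one might hope to replace it by mere continuity, together with the requirement that all solutions of the linear equation be regular. This fails at every modulus of continuity not covered by (H1).

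\begin{thm}[Sharpness of the Dini condition]\label{thm:sharp}
Let $\mu$ be a concave modulus of continuity with $\int_0^1\mu(r)\,dr/r=\infty$. On the unit disc $\mathbb D\subset\R^2$ there are a uniformly elliptic operator $L=\sum a_{ij}\partial_i\partial_j$ with $|a(x)-a(y)|\le\mu(|x-y|)$, and a continuous function $f$, such that:
\begin{itemize}
\item[(i)] the equation $Lv=f$ has a solution in $C^2(\overline{\mathbb D})$, and all its $W^{2,p}_{\rm loc}$ solutions, $p>1$, on any open subset of $\mathbb D$ are of class $C^2$;
\item[(ii)] problem \eqref{eq:obs} has a solution $u\in\bigcap_{p<\infty}W^{2,p}(\mathbb D)$ that is not $C^{1,1}$ in any neighborhood of the origin.
\end{itemize}
\end{thm}

From \cite{ALS,FS,MM} we take the idea of following averaged derivatives through dyadic scales, and of distinguishing whether they are small or large. Those papers then show that the coincidence set decays, by solving Dirichlet problems and approximating with polynomials. We need neither tool. Where the average is large, Chebyshev's inequality bounds the error in the equation by a small multiple of the oscillation of $J(u-v)$, so the error can be absorbed in a Campanato iteration. This is close in spirit to the linearization at infinity of Chipot and Evans \cite{CE}. A related principle, that a singular integral is controlled by its values on the support of the underlying measure, appears in the Cotlar inequality of Nazarov, Treil and Volberg \cite{NTV}.

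Dini mean oscillation is understood in the $L^1$ sense of Dong and Kim \cite{DK}, whose linear theory rests on weak type $(1,1)$ estimates and approximation. We instead follow two oscillations at once: the usual one, which we sum in $\ell^p$, and a weak one, which we sum in $\ell^1$. The linear input is the parametrix of Street \cite{Str}. Boundary regularity and fully nonlinear equations are not treated here.

Section~\ref{sec:basic} fixes the notation and states the results that we quote. Section~\ref{sec:prep} contains two oscillation estimates and a local representation formula. Theorem~\ref{thm:main} and its corollary are proved in Section~\ref{sec:proof}, and the sharpness statements in Section~\ref{sec:sharp}.

\section{Basic facts and notation}\label{sec:basic}

For a word $I=(i_1,\dots,i_l)$, possibly empty, we set $X^I=X_{i_1}\cdots X_{i_l}$ and $|I|=\nu_{i_1}+\dots+\nu_{i_l}$. The space $W_X^{\kappa,p}(\Omega)$ consists of the functions $u$ with $Ju\in L^p(\Omega)$ in the sense of distributions. We write $h_B=\fint_Bh$ for the Lebesgue average, and $p'=p/(p-1)$. Matrices carry the operator norm.

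The control distance $d(x,y)$ is the infimum of those $\delta>0$ for which $x$ and $y$ are joined by an absolutely continuous curve $\gamma:[0,1]\to\Omega$ with
\[
\dot\gamma=\sum_i c_i(t)\,\delta^{\nu_i}X_i(\gamma),\qquad\sum_i c_i^2\le1 .
\]
It is a metric that induces the Euclidean topology, and $B(x,r)$ denotes its open balls. By \cite{NSW}, see also \cite[Chapter~3]{Str}, for $x,y$ in a compact subset of $\Omega$ and $r>0$ we have
\begin{equation}\label{eq:doub}
|B(x,2r)|\le C|B(x,r)|,\qquad |x-y|\le Cd(x,y),\qquad \min\{r,1\}^Q\le C|B(x,r)|
\end{equation}
for some $C,Q>0$. Large radii are allowed because $\Omega$ is bounded. In particular, Lebesgue's differentiation theorem holds for these balls.

\begin{defn}
The function $a$ has \emph{Dini mean oscillation} if, for every $U\Subset\Omega$,
\[
\omega_U(r):=\sup_{x\in U}\fint_{B(x,r)}|a-a_{B(x,r)}|\qquad\text{satisfies}\qquad\int_0^1\omega_U(r)\,\frac{dr}r<\infty .
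\]
\end{defn}

Dini continuous functions have this property. By doubling,
\begin{equation}\label{eq:dini}
\sum_{k\ge0}\omega_U(2^{-k}r)\le C\int_0^{2r}\omega_U(s)\frac{ds}s\longrightarrow0\qquad\text{as }r\to0.
\end{equation}

\begin{defn}
An operator $L_0=a_0(x)J$ with smooth coefficients is \emph{maximally subelliptic near $x_0$} if
\[
\|J\varphi\|_{L^2}\le C\big(\|L_0\varphi\|_{L^2}+\|\varphi\|_{L^2}\big)
\]
for all smooth $\varphi$ supported in some fixed neighborhood of $x_0$.
\end{defn}

\begin{thm}[\cite{Str}]\label{thm:street}
Let $L_0$ be maximally subelliptic near $x_0$. There are a neighborhood $U\Subset\Omega$ of $x_0$ and operators $T$, $R$, whose Schwartz kernels are compactly supported in $\Omega\times\Omega$, such that
\begin{equation}\label{eq:par}
Jw=TL_0w+Rw
\end{equation}
for every distribution $w$ compactly supported in $U$. The kernel of $R$ is smooth. The operator $T$ and its transpose $T^t$ map smooth functions to smooth functions and are bounded on $L^p(\Omega)$ for $1<p<\infty$. The kernel of $T$ is smooth off the diagonal, and for all words $I,I'$,
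\begin{equation}\label{eq:ker}
|X^I_xX^{I'}_yT(x,y)|\le C_{I,I'}\frac{d(x,y)^{-|I|-|I'|}}{|B(x,d(x,y))|}.
\end{equation}
\end{thm}

This is \cite[Theorem~8.1.1]{Str}, combined with the basic properties of singular integrals in Chapters 5 and 6 of that book. The cited theorem gives a left parametrix $S$ of $L_0$ that is a singular integral operator of order $-\kappa$. One takes $T=\zeta_0JS\zeta_0$, with a cutoff $\zeta_0$ equal to one on $U$; this operator has order zero.

Integrating \eqref{eq:ker} along admissible curves and using doubling, we get
\begin{equation}\label{eq:lip}
|T(x,y)-T(x',y)|+|T(y,x)-T(y,x')|\le \frac{C\,d(x,x')}{d(x,y)\,|B(x,d(x,y))|}
\end{equation}
for $x\in U$ and $d(x,x')\le d(x,y)/2$. Also, $T$ and $T^t$ map constants to smooth compactly supported functions, and these are Lipschitz with respect to $d$.

Finally, for $u\in W^{\kappa,1}_{X,\rm loc}(\Omega)$ we have
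\begin{equation}\label{eq:vanish}
Ju=0\quad\text{a.e. on }\{u=0\}.
\end{equation}
Indeed, if $h$ and $X_ih$ are locally integrable, Friedrichs' mollifier lemma gives the chain rule for $X_i$. The proof of \cite[Lemma~7.7]{GT} then shows that $X_ih=0$ a.e.\ on $\{h=0\}$, and \eqref{eq:vanish} follows by induction on the length of the word.

\section{Preparatory results}\label{sec:prep}

In this section $L_0$, $T$ and $U$ are as in Theorem~\ref{thm:street}, and $1<p<\infty$. Given $x\in U$ and $0<r\le1$, we put $r_k=2^{-k}r$ and $B_k=B(x,r_k)$ for $k\in\mathbb Z$, and
\[
\|h\|_k=\Big(\fint_{B_k}|h|^p\Big)^{1/p},\qquad \alpha_k(h)=\|h-h_{B_k}\|_k,\qquad \NN(h)=\frac{\|h\|_{L^p(\Omega)}}{|B_0|^{1/p}}.
\]
It is important that the constants below do not depend on $x$, $r$ or $k$.

\begin{lem}[Strong oscillation]\label{lem:strong}
For $F\in L^p(\Omega)$ and $k\ge0$,
\[
\alpha_k(TF)\le C\sum_{j=0}^{k-1}2^{j-k}\alpha_j(F)+C2^{-k}\NN(F).
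\]
The same holds for $T^t$.
\end{lem}

\begin{proof}
The case $k=0$ is the $L^p$ bound for $T$. For $k\ge1$, let $c=F_{B_{k-1}}$ and write
\[
TF=T\big((F-c)\chi_{B_{k-1}}\big)+T\big((F-c)\chi_{\Omega\setminus B_{k-1}}\big)+Tc .
\]
By the $L^p$ bound, the first term contributes at most $C\alpha_{k-1}(F)$. The third is Lipschitz and contributes at most $C2^{-k}|c|$. By \eqref{eq:lip}, the oscillation of the second on $B_k$ is at most
\[
C\sum_{j=-\infty}^{k-2}2^{j-k}\fint_{B_j}|F-c| .
\]
Telescoping the averages gives $|c|\le\NN(F)+C\sum_{i=0}^{k-1}\alpha_i(F)$, and
\[
\fint_{B_j}|F-c|\le C\sum_{i=j}^{k-1}\alpha_i(F)\quad(j\ge0),\qquad \fint_{B_j}|F-c|\le\NN(F)+|c|\quad(j<0).
\]
Exchanging the order of summation proves the claim. The argument for $T^t$ is identical.
\end{proof}

\begin{defn}
Let $\A_k$ be the set of scalar functions $\varphi$ on $\Omega$ that vanish outside $B_k$, have integral zero, and satisfy
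\[
|\varphi|\le\frac1{|B_k|},\qquad|\varphi(y)-\varphi(y')|\le\frac1{|B_k|}\Big(\frac{d(y,y')}{r_k}\Big)^{1/2}.
\]
The \emph{weak oscillation} of $h$ is $\beta_k(h)=\sup_{\varphi\in\A_k}|\int h\varphi|$.
\end{defn}

Clearly $\beta_k(h)\le\fint_{B_k}|h-c|$ for every constant $c$, so $\beta_k\le\alpha_k$. We will use the Lipschitz cutoffs
\begin{equation}\label{eq:cut}
\eta_j=\min\big\{1,\,(2-2d(x,\cdot)/r_j)_+\big\},\qquad e_j=\eta_j\Big/\!\int\eta_j .
\end{equation}
Note that $\eta_j=1$ on $B_{j+1}$ and $\eta_j=0$ outside $B_j$. Moreover $0\le e_j\le C/|B_j|$ and $e_{j+1}-e_j\in C\A_j$.

\begin{lem}[Weak oscillation]\label{lem:weak}
If $B_0\subset U$, then for $F\in L^p(\Omega)$ and $k\ge0$,
\[
\beta_k(TF)\le C\sum_{j=0}^{k-1}2^{(j-k)/2}\beta_j(F)+C2^{-k}\NN(F).
\]
\end{lem}

\begin{proof}
Working entry by entry, we may assume that $T$ is scalar. The cases $k\le1$ follow from the $L^p$ bound. Let $k\ge2$, $\varphi\in\A_k$ and $\psi=T^t\varphi$, so that $\int (TF)\varphi=\int F\psi$. We decompose $\psi$ as one decomposes a molecule into atoms \cite{CW}.

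First let $y\in B_{k-2}$. The oscillation of $\varphi$ on $B(y,2^{-j}r_k)$ is at most $C2^{-j/2}/|B_k|$. We apply Lemma~\ref{lem:strong} to $T^t$, with center $y$ and initial radius $r_k$. It shows that the mean oscillation of $\psi$ on $B(y,2^{-i}r_k)$ is at most $C2^{-i/2}/|B_k|$ for all $i\ge0$. The $L^p$ bound gives $|\psi_{B(y,r_k)}|\le C/|B_k|$. By Campanato's telescoping argument, after a change on a null set,
\begin{equation}\label{eq:near}
|\psi(y)|\le\frac C{|B_k|},\qquad|\psi(y)-\psi(y')|\le\frac C{|B_k|}\Big(\frac{d(y,y')}{r_k}\Big)^{1/2}\qquad(y,y'\in B_{k-2}).
\end{equation}

Next, for $y\notin B_{k-1}$ we have $\psi(y)=\int(T(z,y)-T(x,y))\varphi(z)\,dz$. Hence \eqref{eq:lip} gives
\begin{equation}\label{eq:far}
|\psi|\le C2^{j-k}/|B_j|\quad\text{on }B_j\setminus B_{j+1},\qquad -\infty<j\le k-2 .
\end{equation}
Let $0\le j\le k-3$ and $y,y'\in B_j\setminus B_{j+2}$. If $d(y,y')\le r_j/16$, then \eqref{eq:lip} in the second variable gives $|\psi(y)-\psi(y')|\le Cd(y,y')/(r_j|B_j|)$. Otherwise the same bound follows from \eqref{eq:far}. Its geometric mean with \eqref{eq:far} is
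\begin{equation}\label{eq:farH}
|\psi(y)-\psi(y')|\le \frac{C2^{(j-k)/2}}{|B_j|}\Big(\frac{d(y,y')}{r_j}\Big)^{1/2}.
\end{equation}

Since $T1$ is Lipschitz and $\int\varphi=0$, we have $|\int\psi|=|\int\varphi\,T1|\le C2^{-k}$. Together with \eqref{eq:far}, this shows that $s_j:=\int\eta_j\psi=\int\psi-\int(1-\eta_j)\psi$ satisfies $|s_j|\le C2^{j-k}$ for $0\le j\le k-2$. The functions $\psi_j=\eta_j\psi-s_je_j$ have integral zero, and
\[
\psi=(\psi-\psi_0)+\sum_{j=0}^{k-3}(\psi_j-\psi_{j+1})+\psi_{k-2}.
\]
By \eqref{eq:near}, $\psi_{k-2}\in C\A_{k-2}$. As $\eta_j-\eta_{j+1}$ vanishes outside $B_j\setminus B_{j+2}$, estimates \eqref{eq:far} and \eqref{eq:farH} give $\psi_j-\psi_{j+1}\in C2^{(j-k)/2}\A_j$. Finally, $\psi-\psi_0=(1-\eta_0)\psi+s_0e_0$, so
\[
\Big|\int F(\psi-\psi_0)\Big|\le C\sum_{j\le0}2^{j-k}\fint_{B_j}|F|\le C2^{-k}\NN(F).
\]
Adding these contributions proves the lemma.
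\end{proof}

We write $\B_s$ for the Euclidean ball of center $x_0$ and radius $s$.

\begin{lem}[Local representation]\label{lem:loc}
Let $0<s<t\le1$ with $\B_t\Subset U$. There is $\zeta\in C_c^\infty(\B_t)$, with $0\le\zeta\le1$ and $\zeta=1$ on $\B_s$, such that every $w\in L^1(\B_t)$ satisfies
\[
Jw=T(\zeta L_0w)+H\quad\text{in }\B_s,\qquad\|H\|_{C^1(\B_s)}\le C(t-s)^{-N}\|w\|_{L^1(\B_t)} .
\]
The constants $C$ and $N$ do not depend on $s$, $t$ or $w$.
\end{lem}

\begin{proof}
Take $\zeta=1$ on $\B_{(s+t)/2}$, with derivatives of order $i$ bounded by $C_i(t-s)^{-i}$. Formula \eqref{eq:par} for $\zeta w$ gives the identity with $H=T([L_0,\zeta]w)+R(\zeta w)$. The coefficients of $[L_0,\zeta]$ are supported at Euclidean distance at least $(t-s)/2$ from $\B_s$. On $\B_s$ we may therefore move all its derivatives onto the kernel of $T$. By H\"ormander's condition, Euclidean derivatives are locally combinations of the $X^I$ with smooth coefficients. Thus \eqref{eq:ker} and \eqref{eq:doub} bound each Euclidean derivative of $T(x,y)$ by a negative power of $|x-y|$, and the estimate follows.
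\end{proof}

\section{Proof of $W_X^{\kappa,\infty}$ regularity}\label{sec:proof}

The heart of the proof is a statement about an integral equation. In the application, $W$ is $J(u-v)$, the term $g$ is the error in the equation, and $b$ is the deviation of the coefficients from their value at $x_0$.

\begin{prop}\label{prop:key}
Let $T$, $U$ and $p$ be as in Section~\ref{sec:prep}. There are $\varepsilon,\sigma\in(0,1/2)$ and $C>0$ with the following property. Let $0<r\le1$, $B(x_0,2r)\subset U$, $G>0$ and $F\in L^p(\Omega)$. Suppose that a.e.\ on $B(x_0,2r)$,
\[
W=TF+H,\qquad F=g+bW,\qquad |g|\le G\chi_{\{|W|\le G\}},\qquad|b|\le\varepsilon,
\]
where $H$ is bounded and $d$-Lipschitz. Suppose also that
\[
\omega_k:=\sup_{x\in B(x_0,r)}\fint_{B(x,2^{-k}r)}|b-b_{B(x,2^{-k}r)}|\qquad\text{satisfies}\qquad\sum_{k\ge0}\omega_k\le\sigma.
\]
Put $A=|B(x_0,r)|^{-1/p}\|F\|_{L^p(\Omega)}+\sup|H|+\operatorname{Lip}H$. Then:
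\begin{itemize}
\item[(a)] $|W|\le C(A+G)$ a.e.\ on $B(x_0,r)$;
\item[(b)] if $z\in B(x_0,r/2)$ and $\{|W|\le G\}$ has positive measure in every neighborhood of $z$, then $|W|\le CG$ a.e.\ in some neighborhood of $z$.
\end{itemize}
\end{prop}

\begin{proof}
Fix $x\in B(x_0,r)$ and use the notation of Section~\ref{sec:prep}. Set
\[
P_k=\int We_k,\qquad\theta_k=\frac{|B_k\cap\{|W|\le G\}|}{|B_k|}.
\]
If $x$ is a Lebesgue point of $W$, then $P_k\to W(x)$.

\smallskip\noindent\textbf{Step 1: two recursive inequalities.} Define $\Phi_0=\Psi_0=A$ and
\[
\Phi_{k+1}=\tfrac34\Phi_k+\alpha_k(F),\qquad\Psi_{k+1}=\tfrac34\Psi_k+\beta_k(F).
\]
Then $\Psi_k\le\Phi_k$. Since $2^{-1/2}<3/4$, Lemmas~\ref{lem:strong} and~\ref{lem:weak} give $\alpha_k(W)\le C\Phi_k$ and $\beta_k(W)\le C\Psi_k$. By the properties of $e_k$, there is $C_1\ge1$, depending only on $T$, $U$, $p$ and the vector fields, such that
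\begin{equation}\label{eq:C1}
|P_0|\le C_1A,\qquad\|W-P_k\|_k\le C_1\Phi_k,\qquad\beta_k(W)+|P_{k+1}-P_k|\le C_1\Psi_k .
\end{equation}
We fix $\varepsilon=1/(32C_1)$. As $|b-b_{B_k}|\le1$, the $L^s$ mean of $b-b_{B_k}$ on $B_k$ is at most $\omega_k^{1/s}$ for every $s\ge1$. From
\[
F-b_{B_k}P_k=g+b(W-P_k)+(b-b_{B_k})P_k
\]
and $\alpha_k(F)\le2\|F-b_{B_k}P_k\|_k$ we obtain
\begin{equation}\label{eq:Phi}
\Phi_{k+1}\le\tfrac{13}{16}\Phi_k+2G\theta_k^{1/p}+2\omega_k^{1/p}|P_k| .
\end{equation}
For the weak oscillation we use instead
\[
F=g+b_{B_k}W+(b-b_{B_k})P_k+(b-b_{B_k})(W-P_k).
\]
The second term contributes at most $\varepsilon\beta_k(W)$. We estimate the others in $L^1$, using H\"older's inequality for the last one. This gives
\begin{equation}\label{eq:Psi}
\Psi_{k+1}\le\tfrac78\Psi_k+G\theta_k+\omega_k|P_k|+C_1\omega_k^{1/p'}\Phi_k .
\end{equation}

\smallskip\noindent\textbf{Step 2: large averages barely move.} Put $C_*=1+32C_1$ and $C_2=8C_1(3+24C_1)$.

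\emph{Claim. Let $D\ge G$ and $l<k$. Suppose that}
\[
\Phi_l\le D,\qquad\min_{l\le j<k}|P_j|\ge C_*D,\qquad\Big(\sum_{j\ge l}\omega_j\Big)^{1/p}\max_{l\le j<k}|P_j|\le D .
\]
\emph{Then $|P_k-P_l|\le C_2D$.}

In the proof of the claim, $j$ ranges over $l\le j<k$. On the set $\{|W|\le G\}$ we have $|W-P_j|\ge32C_1D$. By Chebyshev's inequality and \eqref{eq:C1},
\begin{equation}\label{eq:cheb}
\theta_j^{1/p}\le\frac{\Phi_j}{32D}.
\end{equation}
Hence \eqref{eq:Phi} becomes $\Phi_{j+1}\le\frac78\Phi_j+2\omega_j^{1/p}|P_j|$. By Minkowski's inequality, $S=(\sum_j\Phi_j^p)^{1/p}$ satisfies $S\le D+\frac78S+2D$, that is, $S\le24D$. Using \eqref{eq:cheb}, the bound $\sum\omega_j\le1$ and H\"older's inequality, we deduce
\[
\sum_j\theta_j\le1,\qquad\sum_j\omega_j|P_j|\le D,\qquad\sum_j\omega_j^{1/p'}\Phi_j\le24D .
\]
Summing \eqref{eq:Psi} and using $\Psi_l\le D$, we find $\sum_j\Psi_j\le8(3+24C_1)D$. The claim follows from \eqref{eq:C1}.

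\smallskip\noindent\textbf{Step 3: proof of (a).} Put $C_3=C_*+C_1+C_2$ and fix $\sigma=(32C_3)^{-p}$. Given $k_0\ge0$, let
\[
M=\max_{j\le k_0}|P_j|,\qquad D=A+16G+16\sigma^{1/p}M .
\]
Since $\theta_j\le1$, inequality \eqref{eq:Phi} and induction give $\Phi_j\le D$ for $j\le k_0$. In particular $|P_{j+1}-P_j|\le C_1D$ for these $j$.

Suppose that $k\le k_0$ and $|P_k|\ge C_*D$. Let $l$ be the least index such that $|P_j|\ge C_*D$ for all $l\le j\le k$. Since $|P_0|\le C_1A<C_*D$, we have $l\ge1$, and so $|P_l|\le(C_*+C_1)D$. The claim now gives $|P_k|\le C_3D$. Consequently
\[
M\le C_3D=C_3(A+16G)+M/2.
\]
As $k_0$ is arbitrary,
\begin{equation}\label{eq:Minf}
\sup_k|P_k|\le M_\infty:=2C_3(A+16G).
\end{equation}
This proves (a).

\smallskip\noindent\textbf{Step 4: proof of (b).} By \eqref{eq:Phi} and \eqref{eq:Minf},
\[
\Phi_{k+1}\le\tfrac78\Phi_k+2G+2\omega_k^{1/p}M_\infty .
\]
Take now $D=17G$. Since $\sum\omega_k<\infty$, there is $l\ge0$, independent of the center $x$, such that $\Phi_k\le D$ for all $k\ge l$ and $(\sum_{j\ge l}\omega_j)^{1/p}M_\infty\le D$. The claim has two consequences, valid for every center. First, the argument of Step 3, started at an index $i\ge l$, gives
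\begin{equation}\label{eq:up}
|P_k|\le|P_i|+C_3D\qquad\text{for }k\ge i\ge l .
\end{equation}
Second, if $|P_l|\ge(C_*+C_2)D$, then by induction $|P_k|\ge C_*D$ for all $k\ge l$.

We now display the center in the notation. Choose a Lebesgue point $y\in B(z,r_{l+2})$ of $W$ with $|W(y)|\le G$. The second consequence forces $|P_l(y)|<(C_*+C_2)D$. For $x\in B(z,r_{l+2})$, the ball $B(x,r_{l+1})$ is contained in $B(y,r_l)$ and has comparable measure. Thus \eqref{eq:C1} gives
\[
|P_{l+1}(x)|\le|P_l(y)|+C\Phi_l(y)\le CG .
\]
By \eqref{eq:up}, $|W(x)|\le CG$ at every Lebesgue point $x\in B(z,r_{l+2})$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Condition \eqref{eq:hyp} persists when $K$ increases, so we may assume $K>0$. Put
\[
w=u-v,\qquad W=Jw,\qquad g=Lw,\qquad G=(1+\|a\|_\infty)(K+\|Jv\|_\infty).
\]
By \eqref{eq:hyp}, $g=0$ a.e.\ outside $\{|Ju|\le K\}$. On that set both $|W|$ and $|g|=|aW|$ are at most $G$. Hence $|g|\le G\chi_{\{|W|\le G\}}$.

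Fix $x_0\in\overline{\Omega'}$ and apply Theorem~\ref{thm:street} to $L_0=a(x_0)J$. With $b=a(x_0)-a$ we have $L_0w=g+bW$. Let $\varepsilon,\sigma$ be as in Proposition~\ref{prop:key}. Choose $\rho\le1$ so small that $\B_\rho\Subset U$ and that, on $\B_\rho$, we have $|b|\le\varepsilon$ and $|b|\,\|T\|_{L^p\to L^p}\le1/2$. For $0<s<t\le\rho$, Lemma~\ref{lem:loc} gives
\[
\|W\|_{L^p(\B_s)}\le\tfrac12\|W\|_{L^p(\B_t)}+CG+C(t-s)^{-N}\|w\|_{L^1(\Omega)} .
\]
These norms are finite, so the standard iteration lemma \cite[Lemma~6.1]{Giu} yields
\[
\|W\|_{L^p(\B_{\rho/2})}\le C(G+\|w\|_{L^1(\Omega)}).
\]

Apply Lemma~\ref{lem:loc} again, with $s=\rho/4$ and $t=\rho/2$, and let $F=\zeta L_0w$. Then $W=TF+H$ and $F=g+bW$ on $\B_{\rho/4}$, with
\[
\|F\|_{L^p(\Omega)}+\|H\|_{C^1(\B_{\rho/4})}\le C(G+\|w\|_{L^1(\Omega)}).
\]
By \eqref{eq:doub}, the $C^1$ norm controls the $d$-Lipschitz constant of $H$. By (H1) and \eqref{eq:dini}, there is $r\le1$, independent of $u$ and $v$, with $B(x_0,2r)\subset\B_{\rho/4}$ and $\sum_k\omega_k\le\sigma$. Proposition~\ref{prop:key} now applies. Since $Ju=W+Jv$ and $\{|Ju|\le K\}\subset\{|W|\le G\}$, its two parts give \eqref{eq:main} and \eqref{eq:univ} on $B(x_0,r/2)$. Finitely many such balls cover $\overline{\Omega'}$.
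\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:obs}]
By \eqref{eq:vanish}, $u\ne0$ a.e.\ on $\{|Ju|>0\}$. So \eqref{eq:obs} implies \eqref{eq:hyp} with $K=0$.

Suppose now that $a$ is smooth and $u\in L^1(\Omega)$ is a distributional solution. Near any $x_0$, the term $(a-a(x_0))J\varphi$ can be absorbed in the estimate of (H2), so $L$ itself is maximally subelliptic near $x_0$. Since $Lu\in L^\infty$, Lemma~\ref{lem:loc} with $L_0=L$ shows that $u\in W^{\kappa,2}_{X,\rm loc}(\Omega)$. The first part then applies.
\end{proof}

\section{Sharpness of the assumptions}\label{sec:sharp}

We begin with (H2). The argument is the familiar link between Liouville theorems and Rockland's condition.

\begin{prop}\label{prop:rock}
Let $X_1,\dots,X_q$ be a basis of the first layer of a stratified group, and let $L=\sum_{|I|=\kappa}a_IX^I$ have constant scalar coefficients. Let $\Omega'\Subset\Omega$ be balls centered at the identity. If the conclusion of Corollary~\ref{cor:obs} holds for $f=v=0$, then $L$ satisfies {\rm(H2)}.
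\end{prop}

\begin{proof}
Let $u$ be a smooth bounded solution of $Lu=0$ on the whole group. Apply \eqref{eq:main} to $u\circ\delta_R$, where $\delta_R$ are the dilations, and let $R\to\infty$. We find $X_iu=0$ for all $i$, so $u$ is constant.

If $\pi$ were a nontrivial irreducible unitary representation with a smooth vector $\xi\ne0$ such that $\pi(L)\xi=0$, then $\langle\pi(\cdot)\xi,\xi\rangle$ would be a nonconstant bounded solution. So no such pair exists. By the theorem of Helffer and Nourrigat \cite{HN}, this condition implies the estimate in (H2).
\end{proof}

For Theorem~\ref{thm:sharp} we use radial operators of Gilbarg--Serrin type \cite{GS}. The coefficients alternately damp and amplify second derivatives as one approaches the origin. For linear solutions the damping prevails. The coincidence set, however, lets $u$ start afresh after each damping stage.

\begin{proof}[Proof of Theorem~\ref{thm:sharp}]
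Write $t=\log(1/|x|)$ and let $\vartheta$ be the polar angle.

\smallskip\noindent\textbf{Step 1: the operator.} Fix $0\le\varrho\in C_c^\infty(0,1)$ with $\int\varrho=1$, and a small $c>0$. Define $\lambda$ on $[0,\infty)$ by $\lambda(0)=0$ and
\[
\lambda'(t)=\sum_{i\ge0}\epsilon_i\varrho(t-i),\qquad|\epsilon_i|\le c\,\mu(e^{-i-1}).
\]
Then $|\lambda'|+|\lambda''|+|\lambda'''|\le Cc\,\mu(e^{-t})$. Since $\sum_i\mu(e^{-i})=\infty$, the $\epsilon_i$ can be chosen to move $\lambda$ monotonically from any value to any other, and to keep it constant as long as we wish. We choose them, together with integers $s_j,t_j$ for $j\ge1$ satisfying $s_1>2$ and $s_j+4<t_j<s_{j+1}-4$, so that
\[
\lambda=-3j\ \text{ on }[s_j-2,s_j+2]\cup[t_j-2,t_j+2],\qquad\max_{[s_j,t_j]}\lambda=-j,
\]
and $\lambda$ is monotone on $[t_j,s_{j+1}]$. In particular $\lambda(t)\to-\infty$. Put
\[
\gamma=\frac{\lambda''+(2-\lambda')(1-\lambda')}{2+\lambda'},\qquad a(x)=\gamma \,\mathrm{Id}+(1-\gamma)\frac{x\otimes x}{|x|^2},\qquad a(0)=\mathrm{Id}.
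\]
Then $|a(x)-\mathrm{Id}|+|x||\nabla a(x)|\le Cc\,\mu(|x|)$. By the concavity of $\mu$, this gives $|a(x)-a(y)|\le\mu(|x-y|)$ and $3/4\le\gamma\le5/4$ when $c$ is small. In the new variables,
\[
|x|^2L=\partial_t^2+(1-\gamma)\partial_t+\gamma\,\partial_\vartheta^2 .
\]
By the choice of $\gamma$, the function $h=x_1x_2e^{\lambda(t)}=\frac12e^{-2t+\lambda(t)}\sin2\vartheta$ satisfies $Lh=0$ for $x\neq0$.

\smallskip\noindent\textbf{Step 2: proof of (ii).} Take smooth cutoffs $\zeta_j(t)$ and $\tilde\zeta_j(t)$, with derivatives bounded uniformly in $j$, as follows. The function $\zeta_j$ is supported in $[s_j,t_j]$ and equals one on $[s_j+1,t_j-1]$. The function $\tilde\zeta_j$ is supported in $[s_j-2,t_j+2]$ and equals one on $[s_j-1,t_j+1]$. Define
\[
u=\sum_je^{2j}\zeta_jh,\qquad v=\sum_je^{2j}(\zeta_j-\tilde\zeta_j)h,\qquad f=Lv .
\]
Since $\lambda=-3j$ on the support of $\zeta_j-\tilde\zeta_j$, the $j$-th term of $v$ is $e^{-j}(\zeta_j-\tilde\zeta_j)x_1x_2$. Hence $v\in C^2(\overline{\mathbb D})$, and $f$ is continuous.

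For $t\in[s_j,t_j]$ we have $2j+\lambda(t)\le\lambda(t)-\lambda(s_j)\le\int_0^t|\lambda'|=o(t)$. So $|D^iu|\le C|x|^{2-i-o(1)}$ for $i=0,1,2$. It follows that $u\in W^{2,p}(\mathbb D)$ for all $p<\infty$, and that $u(0)=0$ and $\nabla u(0)=0$.

Near the annulus $\{s_j\le t\le t_j\}$ we have $u-v=e^{2j}h$. Thus $Lu=f$ on $\{u\ne0\}$, while $Lu=0$ a.e.\ on $\{u=0\}$ by \eqref{eq:vanish}. So $u$ solves \eqref{eq:obs}. At a point of that annulus where $\lambda=-j$ and $x_1=x_2$, we have $u=e^j|x|^2/2$. Therefore $u$ is not $C^{1,1}$ near the origin.

\smallskip\noindent\textbf{Step 3: proof of (i).} It remains to show that every $W^{2,p}_{\rm loc}$ solution of $Lw=0$ is $C^2$. The coefficients are smooth away from the origin, so we may assume that $w$ is defined near $0$. By Sobolev embedding, $w$ is continuous and $\nabla w\in L^s_{\rm loc}$ for some $s>2$. Each Fourier coefficient $w_k(t)$ of order $k\ge0$, sine or cosine, solves
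\[
w_k''+(1-\gamma)w_k'-\gamma k^2w_k=0\qquad\text{for }t\ge t_0,
\]
where $t_0$ is large.

For $k=0$, either $w_0$ is constant or $|w_0'|=e^{o(t)}$. The latter means $|\nabla w_0|=|x|^{-1+o(1)}\notin L^s$, so $w_0$ is constant. For $k\ge1$ we have $w_k(t)\to0$, so the maximum principle applies on $[t_0,\infty)$. It shows that $w_1$ is a multiple of $e^{-t}$ and that $w_2$ is a multiple of $e^{-2t+\lambda(t)}$. For $k\ge3$, the function $e^{-5t/2}$ is a supersolution, because $\frac{15}4-\frac{13}2\gamma<0$. Hence $|w_k(t)|\le|w_k(t_0)|e^{-5(t-t_0)/2}$.

Recall that $\lambda\to-\infty$. By Parseval's identity, there is an affine function $\ell$ such that the $L^2$ mean of $w-\ell$ on the circle $|x|=r$ is $o(r^2)$. After rescaling, the coefficients are uniformly Lipschitz on dyadic annuli. Interior Schauder estimates therefore give $|D^i(w-\ell)|=o(|x|^{2-i})$ for $i=0,1,2$, and so $w\in C^2$.
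\end{proof}

\end{document}
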